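\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,amsfonts}

\title[A short construction of the Hodge-Newton filtration]{A short construction of the Hodge-Newton filtration for $p$-divisible $\mathcal{O}$-modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\oo}{\mathcal O}
\newcommand{\hh}{\mathcal H}
\newcommand{\zz}{\mathbb Z}
\newcommand{\DD}{\mathbb D}
\newcommand{\La}{\Lambda}
\newcommand{\unu}{{\overline{\mu}}}
\newcommand{\II}{\mathfrak I}
\newcommand{\bM}{\mathbf M}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\val}{val}

\newtheorem{thm}{Theorem}
\newtheorem{defn}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\begin{abstract}
Mantovan and Viehmann extended Katz's Hodge-Newton filtration to families of $F$-crystals with an unramified ring of endomorphisms, and lifted it to deformations of $p$-divisible groups.

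We give short direct proofs of both theorems. The first comes from a rank one form of Fitting's lemma and does not use Katz's theorem. The second comes from Grothendieck-Messing theory and a count of ranks. It holds for every nilpotent thickening, and the two polygons need not agree up to their point of contact.
\end{abstract}
\maketitle

\section{Introduction}

The subject of this note is the Hodge-Newton filtration of crystals and $p$-divisible groups with endomorphisms. We first fix the setting, which is that of Mantovan and Viehmann \cite{MV}. Let $p$ be any prime, $B$ the unramified extension of $\mathbb Q_p$ of degree $r$, and $\oo_B$ its ring of integers. Products of matrix algebras over such fields reduce to this case, one factor at a time, by Morita equivalence.

Let $A$ be a noetherian formally smooth $\mathbb F_p$-algebra, complete with respect to an ideal $\II$, with $A/\II$ of finite type over a field having a finite $p$-basis. We also allow $A$ to be any perfect $\mathbb F_p$-algebra, with $\II=0$. In both cases $A$ is reduced, it has a $p$-adically complete flat lift $\tilde A$ with a Frobenius lift $\sigma$, and the module of continuous differentials of $\tilde A$ is finite projective (see \cite{dJ}, Section 1, for the first case).

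\begin{defn}
An $F$-crystal of $\oo_B$-modules over $A$ is a finite projective $\tilde A$-module $M$ of constant rank, together with an integrable topologically quasi-nilpotent connection $\nabla$, a horizontal map $F:\sigma^*M\to M$ with $F[1/p]$ bijective, and an action of $\oo_B$ commuting with $\nabla$ and $F$.
\end{defn}

We also view $F$ as a $\sigma$-linear endomorphism of $M$. By a point we always mean a geometric point. A point $s:A\to k$ lifts to a unique $\sigma$-equivariant map $\tilde A\to W(k)$, which defines the fiber $M_s$. The embeddings of $\oo_B$ in $W(k)$ give a grading $M_s=\bigoplus_{i\in\zz/r\zz}M_s^{(i)}$, and $F$ induces isogenies $M_s^{(i-1)}\to M_s^{(i)}$. So all summands have the same rank $d$, and $F^r$ has the same Newton slopes $r\lambda_1\le\dots\le r\lambda_d$ on each. Let
$$m_i=(m_{i,1}\le\dots\le m_{i,d})$$
be the valuations of the elementary divisors of $F:M_s^{(i-1)}\to M_s^{(i)}$. The \emph{Newton polygon} $\nu$ at $s$ has the slopes $\lambda_j$, and the \emph{$\sigma$-invariant Hodge polygon} $\unu$ has the slopes $\frac1r\sum_im_{i,j}$, each repeated $r$ times. As convex functions on $[0,rd]$ they satisfy
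\begin{equation}\label{eqpoly}
\nu(ra)=r\sum_{j\le a}\lambda_j,\qquad \unu(ra)=\sum_i\sum_{j\le a}m_{i,j}\qquad(a=0,\dots,d).
\end{equation}
A \emph{breakpoint} of $\nu$ is a point $(ra,\nu(ra))$ with $0<a<d$ and $\lambda_a<\lambda_{a+1}$.

\begin{defn}
Let $Z\subset\Spec A$ be closed, and let $x\in\zz^2$ lie on $\nu$ at all points of $Z$. Cut $\nu$ and $\unu$ at the abscissa of $x$ into initial parts $\nu_1,\unu_1$ and final parts $\nu_2,\unu_2$. A Hodge-Newton filtration in $x$ along $Z$ is an exact sequence
$$0\to M_1\to M\to M_2\to0$$
of $F$-crystals of $\oo_B$-modules in which $M_j$ has the polygons $\nu_j$ and $\unu_j$ at all points of $Z$.
\end{defn}

A \emph{$p$-divisible $\oo_B$-module} is a $p$-divisible group $H$ with an action of $\oo_B$. Its polygons are those of its contravariant Dieudonn\'e crystal. A Hodge-Newton filtration of $H$ is an exact sequence $0\to H_2\to H\to H_1\to0$ of $p$-divisible $\oo_B$-modules in which $H_j$ has the polygons $\nu_j$ and $\unu_j$ at all points of the base.

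The main results of \cite{MV} are that this filtration exists in families and that it lifts to deformations. We prove both, in a slightly stronger form.

\subsection{Families in characteristic $p$}

\begin{thm}\label{thmfam}
Let $M$ be an $F$-crystal of $\oo_B$-modules over $A$, and let $Z$ be $\Spec A$ or $\Spec A/\II$. Suppose that $x$ lies on $\unu$ at all points of $\Spec A$ and is a breakpoint of $\nu$ at all points of $Z$. Then $M$ has exactly one Hodge-Newton filtration in $x$ along $Z$. If $A$ is perfect, this filtration has exactly one splitting.
\end{thm}

\begin{cor}\label{corfam}
Let $H$ be a $p$-divisible $\oo_B$-module over a formal scheme $S$ covered by open sets $\Spf A$ with $A$ as above. Suppose that at all points of $S$, $x$ is a breakpoint of $\nu$ and lies on $\unu$. Then $H$ has exactly one Hodge-Newton filtration in $x$. Over a perfect ring it has exactly one splitting.
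\end{cor}

The case $Z=\Spec A$ of the theorem is \cite{MV}, Theorem 8 (see Remark \ref{rempoints} for the meaning of ``point'' there). The corollary contains Corollaries 7 and 9 of that paper. For $r=1$ the theorem is due to Katz (\cite{Ka}, Theorems 1.6.1 and 2.4.2). Mantovan and Viehmann extend scalars, compare $\unu$ with the Hodge polygons of $F^r$ on the $M^{(i)}$, apply Katz's theorem to each summand, and descend.

Our proof treats all $r$ at once and includes Katz's case. The idea of finding a unit-root line in an exterior power and then using the Pl\"ucker relations is Katz's. Exterior powers over $\oo_B\otimes W(k)$ occur in \cite{BH}, and Fitting's lemma is a familiar tool for slope filtrations, see \cite{Zi}. Two things make the argument short. We obtain the line as the stable image of an operator, so it is globally defined and inherits horizontality and the Pl\"ucker relations from the images of the iterates. Also, the splitting is given by a single formula, \eqref{eqsplit} below. The only result on crystals that we need is the Dieudonn\'e-Manin classification.

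\subsection{Deformations}

\begin{thm}\label{thmlift}
Let $R$ be a ring in which $p$ is nilpotent, $I\subset R$ a nilpotent ideal, and $\hh$ a $p$-divisible $\oo_B$-module over $R$. Every Hodge-Newton filtration of the reduction of $\hh$ modulo $I$ lifts in exactly one way to a Hodge-Newton filtration of $\hh$.
\end{thm}

For $R$ artinian local with maximal ideal $I$, for $x$ a breakpoint, and under the hypothesis $\nu_1=\unu_1$, this is \cite{MV}, Theorem 10. The proof there extends Moonen's argument for $\mu$-ordinary groups (\cite{Mo}, Proposition 2.1.9). It uses a normal form for $M_1$, Faltings's description of the universal deformation, and a calculation with its connection. Results without the hypothesis $\nu_1=\unu_1$ are known. Shen \cite{Sh} and Marrama \cite{Ma} treat valuation rings by Harder-Narasimhan theory, and Hong \cite{Ho} treats power series rings for $p>2$, using the universal deformation.

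We need none of these tools. For each embedding of $\oo_B$, the Hodge filtration is zero for $H_1$ or is the whole module for $H_2$. A special case of this alternative already appears in \cite{Mo} and \cite{MV}. It implies that in Grothendieck-Messing theory there is exactly one way to lift $H_2$ inside $\hh$.

\subsection{Affine Deligne-Lusztig sets}

As a complement, the lemma behind Theorem \ref{thmfam} also gives the group-theoretic decomposition, which goes back to Kottwitz \cite{Ko}. Let $E$ be a non-archimedean local field with uniformizer $\varepsilon$. Let $\breve E$ be its completed maximal unramified extension, with valuation ring $\breve\oo$ and Frobenius $\sigma$. Let $G$ be a reductive group with a maximal torus $T$ inside a Borel subgroup, and let $P=\bM U$ be a standard parabolic subgroup with Levi factor $\bM\supset T$, all defined over $\oo_E$. Put $K=G(\breve\oo)$ and
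$$X^G_\mu(b)=\{gK\in G(\breve E)/K\mid g^{-1}b\sigma(g)\in K\mu(\varepsilon)K\}.$$
The Kottwitz map $\kappa_\bM$ takes values in the $\sigma$-coinvariants of $\pi_1(\bM)$.

\begin{thm}\label{thmgroup}
Let $\mu\in X_*(T)$ be dominant and let $b\in\bM(\breve E)$ satisfy $\kappa_\bM(b)=\mu$. Suppose that the $\bM$-dominant Newton point $\nu$ of $b$ has $\langle\alpha,\nu\rangle>0$ for all roots $\alpha$ in $U$. Then the inclusion $X^\bM_\mu(b)\subset X^G_\mu(b)$ is an equality.
\end{thm}

This is the bijection of \cite{MV}, Theorem 6, under the hypothesis that its proof uses; compare \cite{CKV}, Section 2.5. The statement in \cite{MV} asks only for positivity of $\kappa_\bM(b)$, which is not enough. For example, take $G=GL_3$ with the lower triangular Borel subgroup, $\bM=GL_2\times GL_1$, $\mu=(0,1,1)$ and $b=\mu(\varepsilon)$. The elementary matrix with entry $\varepsilon^{-1}$ in position $(3,2)$ then gives an element of $X^G_\mu(b)\setminus X^\bM_\mu(b)$. That theorem also contains a non-emptiness criterion, the converse of Mazur's inequality (see \cite{Ga}). It plays no part in the construction of the filtration, and we neither use nor reprove it.

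Section \ref{seclemma} contains the lemma. Theorem \ref{thmfam} and its corollary are proved in Section \ref{secfam}. Section \ref{seclift}, which is independent of the others, proves Theorem \ref{thmlift}, and Section \ref{secgroup} proves Theorem \ref{thmgroup}.

\section{Fitting's lemma in rank one}\label{seclemma}

Let $\La$ be a ring which is complete and separated with respect to an ideal $J$, and let $\tau$ be an endomorphism of $\La$ with $\tau(J)\subset J$. By a \emph{line} in a finite projective module we mean a direct summand of rank one.

\begin{lemma}\label{lemfit}
Let $\Phi$ be a $\tau$-linear endomorphism of a finite projective $\La$-module $N$, and let $N_n$ be the submodule generated by $\Phi^n(N)$. Suppose that
\begin{itemize}
\item[(a)] $N_n\not\subset\mathfrak mN$ for all $n$ and all maximal ideals $\mathfrak m$ of $\La$, and
\item[(b)] $\wedge^2\Phi$ is nilpotent modulo $J$.
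\end{itemize}
Then the following hold.
\begin{enumerate}
\item There is a line $L\subset N$ such that, for each $m$,
\begin{equation}\label{eqstable}
L+J^mN=N_n+J^mN\qquad\text{for all }n\gg0.
\end{equation}
It is the only line which is generated by its image under $\Phi$.
\item If $\tau$ is bijective and $\tau(J)=J$, there is exactly one linear retraction $\pi:N\to L$ commuting with $\Phi$. Modulo $J^m$ it equals $(\Phi|_L)^{-n}\circ\Phi^n$ for $n\gg0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $m$. By (b), $\wedge^2\Phi^n$ vanishes modulo $J^m$ for $n\gg0$. Over the local ring of $\La/J^m$ at a maximal ideal, the matrix of the linearization of $\Phi^n$ then has vanishing $2\times2$ minors, and by (a) one of its entries is a unit. So all columns are multiples of the column containing that entry, and the image of $N_n$ in $N/J^mN$ is a line. These lines decrease with $n$, so they are all equal to one line $L_m$. The $L_m$ are compatible, and by completeness they are the reductions of a line $L\subset N$. Since $\Phi(L_m)$ generates $L_m$ for all $m$, $\Phi(L)$ generates $L$. Any other line with this property lies in every $N_n$, hence in $L$, hence equals $L$.

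In (2), $\Phi$ is bijective on $L_m$. For $n\gg0$ the map $(\Phi|_{L_m})^{-n}\circ\Phi^n$ is a linear retraction $N/J^mN\to L_m$ which is independent of $n$ and commutes with $\Phi$. Let $\pi$ be the limit over $m$. Conversely, a retraction $\pi'$ commuting with $\Phi$ satisfies $\Phi^n\pi'=\pi'\Phi^n\equiv\Phi^n$ modulo $J^m$ for $n\gg0$, so $\pi'=\pi$.
\end{proof}

We check (a) and (b) by two consequences of the Dieudonn\'e-Manin classification. The slopes of an $a$th exterior power are the sums of $a$ of the original slopes, taken with distinct indices. A crystal over an algebraically closed field has only positive slopes if and only if its Frobenius is nilpotent modulo the uniformizer. In particular, over such a field (a) and (b) hold whenever the slope $0$ has multiplicity one.

\section{The filtration in characteristic $p$}\label{secfam}

\begin{proof}[Proof of Theorem \ref{thmfam}]
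Put $\La=\oo_B\otimes_{\zz_p}\tilde A$, and extend $\sigma$ to $\La$ as $1\otimes\sigma$. As $\La$ is finite \'etale over $\tilde A$, a $\La$-module which is finite projective over $\tilde A$ is finite projective over $\La$. Let $J\subset\La$ be generated by the ideal of $Z_{\rm red}$ in $\tilde A$; thus $J=p\La$ if $Z=\Spec A$. The ring $\La$ is $J$-adically complete and has no $p$-torsion, and $\sigma(J)\subset J$. Exterior powers are taken over $\La$, and $F$ and $\nabla$ also denote the maps induced on them. Write $x=(ra,c)$ and $N=\wedge^aM$.

\smallskip\noindent\emph{The line.}
At a point $s$ of $\Spec A$, the map $F:N_s^{(i-1)}\to N_s^{(i)}$ is divisible by $p^{m_{i,1}+\dots+m_{i,a}}$. By \eqref{eqpoly}, $F^r$ is therefore divisible by $p^c$ on every fiber of $N$. Since $A$ is reduced, we can divide by $p$ repeatedly on $N$ itself, and we obtain a $\sigma^r$-linear endomorphism
$$\Phi=p^{-c}F^r:N\to N.$$
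At a point $s$ of $Z$ we have $c=r(\lambda_1+\dots+\lambda_a)$ and $\lambda_a<\lambda_{a+1}$, so $\Phi$ has the slope $0$ exactly once on each $N_s^{(i)}$. Hence $\Phi$ is not nilpotent on $N_s^{(i)}/p$. This gives (a), because every maximal ideal of $\La$ lies over $Z$. Moreover $\wedge^2\Phi$ is nilpotent on $\wedge^2N_s^{(i)}/p$, with exponent at most the dimension, which is independent of $s$. As $Z_{\rm red}$ is reduced, this gives (b). Let $L\subset N$ be the line of Lemma \ref{lemfit}.

\smallskip\noindent\emph{The subcrystal.}
By \eqref{eqstable}, $L$ is locally generated modulo $J^m$ by a vector of the form
$$\Phi^n(v_1\wedge\dots\wedge v_a)=p^{-nc}\,F^{rn}v_1\wedge\dots\wedge F^{rn}v_a.$$
This vector satisfies the Pl\"ucker relations, since they are homogeneous and $\La$ has no $p$-torsion. So $L$ satisfies them modulo every $J^m$, and therefore over $\La$. This means that
$$M_1=\{v\in M\mid v\wedge L=0\}$$
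is a direct summand of $M$ of rank $a$ with $\wedge^aM_1=L$.

Let $\partial$ be a continuous derivation of $\tilde A$. The submodule $N_n$ is stable under $F$, which commutes with $\Phi$. It is stable under $\nabla_\partial$, being the image of a horizontal map. Both operators are $J$-adically continuous, so they preserve $L$ by \eqref{eqstable}. For $v\in M_1$ and $\ell\in L$ we get
$$\nabla_\partial v\wedge\ell=\nabla_\partial(v\wedge\ell)-v\wedge\nabla_\partial\ell=0,\qquad
p^c\,Fv\wedge\Phi\ell=F(v\wedge F^{r-1}\ell)=0.$$
Since $\Phi(L)$ generates $L$, both $\nabla$ and $F$ preserve $M_1$. Taking determinants shows that the linearizations of $F$ on $M_1$ and on $M_2=M/M_1$ are bijective after inverting $p$. So $M_1$ and $M_2$ are $F$-crystals of $\oo_B$-modules.

\smallskip\noindent\emph{The splitting.}
In this step $A$ is perfect. The retraction $\pi:N\to L$ of Lemma \ref{lemfit} commutes with $F$, by the formula given there. The pairing $M_1\times\wedge^{a-1}M_1\to L$ is perfect, so there is a unique $\La$-linear map $e:M\to M_1$ with
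\begin{equation}\label{eqsplit}
e(v)\wedge w=\pi(v\wedge w)\qquad(v\in M,\ w\in\wedge^{a-1}M_1).
\end{equation}
It is the identity on $M_1$. We have $e(Fv)\wedge Fw=F\pi(v\wedge w)=Fe(v)\wedge Fw$, and the $Fw$ generate $\wedge^{a-1}M_1[1/p]$. Hence $eF=Fe$. The connection is trivial here, so $e$ splits the filtration. If $e':M\to M_1$ is any splitting, then $\wedge^ae'$ is a retraction commuting with $\Phi$, and so equals $\pi$. Thus $e'$ satisfies \eqref{eqsplit}, and $e'=e$.

\smallskip\noindent\emph{The polygons.}
Let $A$ be general again, and let $s$ be a point of $Z$. As $\Phi$ is bijective on $L_s$, the determinant of $F^r$ on each $M_{1,s}^{(i)}$ has valuation $c$. So the $a$ Newton slopes of $F^r$ on this module add up to $c$, and they must be $r\lambda_1,\dots,r\lambda_a$. Thus $M_j$ has Newton polygon $\nu_j$.

The line attached to the crystal $M_s$ is $L_s$, by the uniqueness in Lemma \ref{lemfit}(1). The previous step, applied to $M_s$, therefore gives $M_s\cong M_{1,s}\oplus M_{2,s}$. So $a$ of the entries of each $m_i$ belong to $M_{1,s}$, and the others to $M_{2,s}$. Summed over all $i$, those of $M_{1,s}$ give $c=\unu(ra)$. By \eqref{eqpoly} they must be the $a$ smallest entries of $m_i$ for every $i$. Thus $M_j$ has $\sigma$-invariant Hodge polygon $\unu_j$.

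\smallskip\noindent\emph{Uniqueness.}
If $M_1'\subset M$ defines a Hodge-Newton filtration in $x$ along $Z$, then $L'=\wedge^aM_1'$ is a $\Phi$-stable line on which $\Phi$ has slope $0$ at all points of $Z$. By Nakayama's lemma $\Phi(L')$ generates $L'$. Hence $L'=L$ and $M_1'=M_1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corfam}]
Unique local filtrations glue, so let $S=\Spf A$. We use that the Dieudonn\'e functor is an exact anti-equivalence from $p$-divisible groups over $S$ to $F$-crystals for which $pF^{-1}$ maps $M$ into $\sigma^*M$ (\cite{dJ}, Main Theorem 1; for perfect rings this is due to Gabber, see \cite{La}). Let $M$ be the crystal of $H$. The $m_i$ are determined by the ranks of the components of the Hodge filtration, so $\unu$ is locally constant on $\Spec A$. Every maximal ideal of $A$ contains $\II$, so $x$ lies on $\unu$ on all of $\Spec A$, and Theorem \ref{thmfam} applies with $Z=\Spec A/\II$.

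Since $M_1$ is a direct summand, $pF^{-1}$ maps it into $\sigma^*M_1$. So the filtration comes from a complex $H_2\to H\to H_1$ of $p$-divisible $\oo_B$-modules. This is a short exact sequence on all fibers, and hence over $S$. Uniqueness and the splitting carry over through the equivalence.
\end{proof}

\begin{remark}\label{rempoints}
For general crystals it is not enough to impose the hypotheses at the points of $\Spec A/\II$, so the points in \cite{MV}, Theorem 8, must be understood as those of $\Spec A$. To see this take $A=\overline{\mathbb F}_p[[t]]$, $\sigma(t)=t^p$, $r=3$ and $d=2$. Let $F:M^{(i-1)}\to M^{(i)}$ have the matrix
$\left(\begin{smallmatrix}1&0\\0&p\end{smallmatrix}\right)$ for $i=1$ and
$\left(\begin{smallmatrix}t&p\\1&0\end{smallmatrix}\right)$ for $i=2,3$.
The equation $\Theta=(F\sigma^*\Theta-dF)F^{-1}$ for the connection matrix has an integral solution, by $t$-adic iteration. Now divide the second basis vector of $M^{(2)}$ by $p$, and substitute $t^{p^2}$ for $t$, which makes the connection matrix divisible by $p$. At the closed point the resulting crystal has $m_1=(0,1)$, $m_2=(1,1)$, $m_3=(0,0)$, and $F^3$ has the slopes $1,2$. So $(3,1)$ is a breakpoint lying on $\unu$ there. At the generic point the slopes are $0,3$. A crystal of rank one has constant slope, so there is no filtration.
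\end{remark}

\section{Lifting the filtration}\label{seclift}

We recall the theorem of Grothendieck and Messing (\cite{Me}, V.1.6, with \cite{Il}, 4.4) in the case we need. Let $p$ be nilpotent in $R$ and let $I^2=0$. Give $I$ the divided powers with $\gamma_n=0$ for $n\ge2$; these are nilpotent, also for $p=2$. For a $p$-divisible group $X$ over $R/I$, let $\DD(X)$ be the value on $R$ of its contravariant Dieudonn\'e crystal. It is a finite projective $R$-module, and $\DD(X)/I\DD(X)$ contains the Hodge filtration $\omega_X$ as a direct summand. Then lifts of $X$ to $R$ correspond to direct summands of $\DD(X)$ lifting $\omega_X$. A homomorphism lifts if and only if it respects these summands, and its lift is unique.

\begin{proof}[Proof of Theorem \ref{thmlift}]
By induction we may assume $I^2=0$. Let $0\to H_2\to H\to H_1\to0$ be the given filtration over $R/I$. It induces an exact sequence
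$$0\to\omega_{H_1}\to\omega_H\to\omega_{H_2}\to0.$$
At a point, let $f_1(i)$, $f(i)$, $f_2(i)$ be the dimensions of the $i$th components of the three terms, and let $ra$ and $rd$ be the heights of $H_1$ and $H$. The Hodge filtration is the kernel of $F$ modulo $p$, so $m_{i+1}$ consists of $d-f(i)$ zeros and $f(i)$ ones. The $\sigma$-invariant Hodge polygon of $H_1$ ends on $\unu$. By \eqref{eqpoly} this says
$$\sum_if_1(i)=\sum_i\max\{0,\,f(i)-(d-a)\}.$$
Each term on the left is at least the corresponding term on the right, because $f_2(i)\le d-a$. So the terms are equal, and for every $i$
$$f_1(i)=0\qquad\text{or}\qquad f_2(i)=d-a.$$
Ranks are locally constant on $\Spec(\oo_B\otimes_{\zz_p}R)$. Hence $\oo_B\otimes_{\zz_p}R$ is a product of two rings, with $\omega_{H_1}=0$ over the first and $\omega_{H_2}=\DD(H_2)/I\DD(H_2)$ over the second.

Let $\Fil\subset\DD(H)$ be the summand defined by $\hh$, and let $u:\DD(H)\to\DD(H_2)$ be the natural map. Lifts of $H_2\to H$ to a homomorphism of $p$-divisible $\oo_B$-modules $\hh_2\to\hh$ correspond to $\oo_B$-stable direct summands $\Fil_2\subset\DD(H_2)$ which lift $\omega_{H_2}$ and contain $u(\Fil)$. We show that there is exactly one.

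Over the first ring, $u$ induces an isomorphism $\omega_H\to\omega_{H_2}$. So $u|_{\Fil}$ is split injective modulo $I$, and hence split injective. Its image is a direct summand lifting $\omega_{H_2}$. Any $\Fil_2$ contains this image and has the same rank, so $\Fil_2=u(\Fil)$ is the unique solution. Over the second ring, the only lift of $\omega_{H_2}$ is all of $\DD(H_2)$, and it contains $u(\Fil)$.

The resulting map $\hh_2\to\hh$ is a closed immersion on the $p^n$-torsion for all $n$, since this holds modulo $I$. So $\hh/\hh_2$ is a $p$-divisible $\oo_B$-module lifting $H_1$. The conditions on the polygons hold because $R$ and $R/I$ have the same points.
\end{proof}

\section{The decomposition for unramified groups}\label{secgroup}

\begin{proof}[Proof of Theorem \ref{thmgroup}]
Let $\overline P=\bM\overline U$ be the opposite parabolic subgroup, and let $\chi$ be the sum of the roots in $U$. It is a character of $\bM$ defined over $E$, so
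$$\langle\chi,\nu\rangle=\val\chi(b)=\langle\chi,\mu\rangle.$$
For a simple root $\alpha$, the number $\langle\chi,\alpha^\vee\rangle$ is zero if $\alpha$ is a root of $\bM$ and positive otherwise.

We work over $\breve\oo$. Put $n=\dim U$, let $v$ generate the $\overline P$-stable line $\wedge^n\Lie\overline U$, and let $V$ be the intersection of $\wedge^n\Lie G$ with the $\breve E$-span of $G(\breve E)v$. It is stable under $K$ and $\sigma$. As $U\overline P$ is dense in $G$, the space $V_{\breve E}$ is spanned by $U(\breve E)v$. Hence $V=\breve\oo v\oplus V'$, where $v$ has weight $-\chi$, the summand $V'$ is $P$-stable, and each weight of $V'$ is $-\chi$ plus a non-empty sum of roots in $U$.

Let $gK\in X^G_\mu(b)$. Since $\mu$ is dominant, $\Phi=\varepsilon^{\langle\chi,\mu\rangle}b\sigma$ preserves the lattice $gV$. It has slope $0$ on $\breve Ev$ and, by the hypothesis on $\nu$, positive slopes on $V'_{\breve E}$. Lemma \ref{lemfit} gives a $\Phi$-stable decomposition $gV=L\oplus\ker\pi$, which must be
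$$gV=(gV\cap\breve Ev)\oplus(gV\cap V'_{\breve E}).$$
By the Iwasawa decomposition, $gK=qK=\overline qK$ with $q\in P(\breve E)$ and $\overline q\in\overline P(\breve E)$. The two summands are then $\breve\oo\,\overline qv$ and $qV'$. So $y=q^{-1}\overline q\in K$ satisfies $V=\breve\oo\,yv\oplus V'$. If the reduction of $y$ lies in the Bruhat cell $Pw\overline P$, it follows that $w\chi=\chi$, so $w$ is in the Weyl group of $\bM$. Thus the reduction of $y$, and hence $y$ itself, lies in the open cell $U\times\overline P$. Writing $y=y_1y_2$ with $y_1\in U(\breve\oo)$ and $y_2\in\overline P(\breve\oo)$, we obtain a representative
$$h=qy_1=\overline qy_2^{-1}\in P(\breve E)\cap\overline P(\breve E)=\bM(\breve E)$$
of $gK$.

Let $\mu'$ be the $\bM$-dominant cocharacter with $h^{-1}b\sigma(h)\in\bM(\breve\oo)\mu'(\varepsilon)\bM(\breve\oo)$. It lies in the Weyl orbit of $\mu$, and $\langle\chi,\mu'\rangle=\val\chi(b)=\langle\chi,\mu\rangle$ is the largest value of $\chi$ on this orbit. If $\langle\alpha,\mu'\rangle<0$ for a simple root $\alpha$, then $\alpha$ would not be a root of $\bM$, and reflection in $\alpha$ would give a larger value. So $\mu'$ is dominant, $\mu'=\mu$, and $gK$ belongs to $X^\bM_\mu(b)$.
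\end{proof}

\end{document}
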